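# Necessary and sufficient conditions for the boundary behaviors of a general continuous-state nonlinear branching process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yang and Zhou (2019) gave sufficient conditions for extinction, explosion and coming down from infinity of a continuous-state branching process with three population-dependent rates. We give necessary and sufficient conditions, for every jump measure in their model and all nondegenerate locally Lipschitz rate functions. The conditions are stated through a linear Volterra equation with an explicit kernel. For extinction and coming down from infinity they are integral tests extending those of Feller. For explosion we prove that no test of Feller's form exists, and we give a nonlinear criterion instead. Under mild regularity all three conditions take a closed form, including in the critical regime. For stable branching this classifies all logarithmico-exponential rate functions.

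## 1. Introduction

### 1.1. Continuous-state branching processes

A continuous-state branching process with finite mean solves a stochastic differential equation (SDE) whose drift, variance and jump rate are proportional to the population size; see Dawson and Li (2012). Its extinction is decided by the integral test of Grey (1974). For one-dimensional diffusions, Feller's tests decide extinction, explosion and coming down from infinity with arbitrary coefficients. This paper seeks an equally complete answer for a model that contains both classes.

### 1.2. Continuous-state branching processes with nonlinear branching

Let $\pi\neq0$ be a measure on $(0,\infty)$ with $\int(z\wedge z^2)\pi(dz)<\infty$. Let $B$ be a Gaussian white noise with intensity $ds\,du$, and $\tilde N$ an independent compensated Poisson random measure with intensity $ds\,\pi(dz)\,du$. Li, Yang and Zhou (2019), cited below as LYZ, studied the SDE

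$$X_t=x+\int_0^t\gamma_0(X_s)ds+\int_0^t\!\int_0^{\gamma_1(X_{s-})}\!B(ds,du)+\int_0^t\!\int_0^\infty\!\int_0^{\gamma_2(X_{s-})}\!z\,\tilde N(ds,dz,du),\tag{1.1}$$

where $\gamma_1,\gamma_2\ge0$. Their main results, Theorems 2.3, 2.8 and 2.13, use the function

$$G_a(u)=(a-1)\frac{\gamma_0(u)}u-\frac{a(a-1)}2\frac{\gamma_1(u)}{u^2}-\gamma_2(u)\int_0^\infty\Big[\Big(1+\frac zu\Big)^{1-a}-1-(1-a)\frac zu\Big]\pi(dz).$$

Each boundary behavior occurs if $G_a(u)\ge|\ln u|^r$ near the boundary, with $r>1$ and $a$ on the appropriate side of $1$. It is excluded if $G_a(u)\ge-|\ln u|^r$, with $r<1$ and $a$ on the other side. Ma, Yang and Zhou (2021) added sufficient conditions that settle the critical power rates left open by LYZ.

Exact conditions are known when the coefficients have more structure. For proportional rates, $X$ is a time-changed Lévy process; see Li (2019), Foucart, Li and Zhou (2021), Li and Zhou (2021) and, for stable noise, Döring and Kyprianou (2020). Berestycki et al. (2015) treat a self-similar case, and Foucart (2019) the logistic case. For linear $\gamma_1,\gamma_2$ and more general drifts, see the conditions of Rebotier (2025) and Foucart and Rebotier (2026).

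The closest general theory is that of Noba (2020) and Noba and Yamato (2023). They define scale functions of processes with one-sided jumps through excursion measures, express potential measures by them, and classify the boundary by their integrability. Formula (3.3) below is a version of their potential formula. What we add is that, for (1.1), the scale function is determined by an explicit equation in the coefficients, even where $\gamma_1$ vanishes. Volterra equations were used for Lévy processes with level-dependent drift by Czarna et al. (2019). For criteria for discrete single death processes, see Wang, Zhang and Zhao (2026).

Our closed-form tests come from letting the exponent $a$ in $G_a$ depend on $u$. On the logarithmic scale the critical regime is a Lamperti problem, and our test functions are in the spirit of Menshikov and Petritis (2014) and Denisov, Korshunov and Wachtel (2016).

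Section 2 states the results and gives examples. Section 3 solves the Volterra equation, Section 4 constructs the test functions, and Section 5 contains the remaining proofs.

## 2. Extinction, explosion and coming down from infinity

Put $\tau_b^-=\inf\{t\ge0:X_t\le b\}$ and $\tau_b^+=\inf\{t\ge0:X_t>b\}$. A solution satisfies (1.1) up to $\zeta=\lim_n\tau^-_{1/n}\wedge\tau_n^+$. If $\zeta<\infty$, it tends to $0$ or $\infty$ at that time (Lemma 3.1) and is absorbed there. As in LYZ, we assume that there is a unique weak solution, so that $X$ is a strong Markov process.

Let $\tau_0^-=\lim_{b\downarrow0}\tau_b^-$ and $\tau^+_\infty=\lim_{b\uparrow\infty}\tau_b^+$. We say that $X$

- *becomes extinct* if $\mathbb P_x\{\tau_0^-<\infty\}>0$;
- *explodes* if $\mathbb P_x\{\tau_\infty^+<\infty\}>0$;
- *comes down from infinity* if $\lim_{b\to\infty}\lim_{x\to\infty}\mathbb P_x\{\tau_b^-<t\}=1$ for all $t>0$;
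- *stays infinite* if $\lim_{x\to\infty}\mathbb P_x\{\tau_b^-<t\}=0$ for all $b,t>0$.

The following condition is assumed throughout.

**Condition 2.1.** The functions $\gamma_i$ are locally Lipschitz on $(0,\infty)$. At each $u>0$, either $\gamma_1(u)>0$, or both $\gamma_2(u)>0$ and $\gamma_0(u)<\gamma_2(u)\int_0^\infty z\pi(dz)$. The integral may be infinite.

The second sentence ensures that $X$ can cross every level in both directions (Lemma 3.1). In particular, extinction and explosion do not depend on $x>0$.

### 2.1. Criteria for general rate functions

Put $\bar\pi(z)=\pi((z,\infty))$ and $\Pi(z)=\int_z^\infty\bar\pi(v)dv$. For $q\ge0$ and $0<u<y$ let

$$K_q(u,y)=\gamma_2(u)\Pi(y-u)-\gamma_0(u)-q(y-u).$$

For $x>0$, consider the following equation for a measure $W_q(x,\cdot)$ on $[x,\infty)$:

$$\tfrac12\gamma_1(y)W_q(x,dy)+\Big(\int_{[x,y)}K_q(u,y)W_q(x,du)\Big)dy=(y-x)\,dy.\tag{2.1}$$

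**Proposition 2.2.** *Equation (2.1) has a unique locally finite signed solution. It is nonnegative, charges every open interval in $(x,\infty)$, and is nonincreasing in $x$. For $0<\ell<x$ the limit*

$$\varrho_q:=\lim_{b\to\infty}\frac{W_q(x,(b,b+1))}{W_q(\ell,(b,b+1))}$$

*exists in $(0,1]$, and $U_q:=\varrho_qW_q(\ell,\cdot)-W_q(x,\cdot)$ is a nonnegative measure.*

We call $W_q(x,\cdot)$ the *scale measure*, and extend it by zero to $(0,x)$.

**Theorem 2.3.** *Fix any $0<\ell<x$.*

1. *$X$ becomes extinct if and only if $\sup_{0<\varepsilon<\ell}W_0(\varepsilon,[\varepsilon,\ell))<\infty$.*
2. *$X$ explodes if and only if $U_1([\ell,\infty))<1-\varrho_1$.*
3. *$X$ comes down from infinity if and only if $\varrho_0=1$ and $W_0(\ell,[\ell,\infty))<\infty$. Otherwise it stays infinite.*
4. *$X$ explodes if $\varrho_0<1$ and $U_0([\ell,\infty))<\infty$. The converse holds if $\gamma_2$ is nondecreasing.*

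**Remark 2.4.** If $\gamma_1>0$, then (2.1) is a Volterra equation of the second kind and is solved by its Neumann series. If $\gamma_2\equiv0$, then $W_0(x,dy)=(s(y)-s(x))m(dy)$, where $s$ and $m$ are the scale function and speed measure. Parts 1, 3 and 4 are then Feller's tests. If $\gamma_i=c_iR$, then $W_0(x,dy)=W(y-x)dy/R(y)$, where $W$ is the scale function of the underlying Lévy process.

### 2.2. Integral tests in closed form

"Near the boundary" means for all small $u$, or for all large $u$, according to the boundary considered. Put

$$D(u)=\frac{\gamma_0(u)}u-\frac{\gamma_1(u)}{2u^2}-\gamma_2(u)\int_0^\infty\Big[\frac zu-\ln\Big(1+\frac zu\Big)\Big]\pi(dz),$$

$$V(u)=\frac{\gamma_1(u)}{2u^2}+\frac{\gamma_2(u)}2\int_0^\infty\Big[1\wedge\ln^2\Big(1+\frac zu\Big)\Big]\pi(dz).$$

Let $Q_a=G_a/(a-1)$ for $a\ne1$, and $Q_1=D$. By (4.2), $Q_a(u)$ is continuous and strictly decreasing in $a>0$.

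A positive function $R$ is *one-sided doubling* if, near the boundary, one of the ratios $R(u)/R(v)$ and $R(v)/R(u)$ is bounded over $u\le v\le2u$. Any function comparable to a monotone or a regularly varying function has this property.

**Condition 2.5.** There are $\kappa\in(0,1]$ and $C<\infty$ such that $\gamma_2(u)\int_u^\infty(z/u)^\kappa\pi(dz)\le CV(u)$ near the boundary.

This holds for all rate functions if $\bar\pi$ is regularly varying with negative index at the boundary. At $\infty$ it also holds if $\int z^2\pi(dz)<\infty$.

The first result is the exact form of the conditions of LYZ.

**Theorem 2.6.** *Suppose that $G_a\ge0$ near the boundary, for some $a>0$ with $a\ne1$. Let $a'$ lie strictly between $a$ and $1$. Then $g:=G_{a'}$ is positive near the boundary. Assume that it is one-sided doubling.*

1. *At $0$: if $a>1$, there is no extinction. If $a<1$, then $X$ becomes extinct if and only if $\int_0\frac{du}{ug(u)}<\infty$.*
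2. *At $\infty$, with $a>1$: $X$ stays infinite, and it explodes if $\int^\infty\frac{du}{ug(u)}<\infty$. Under Condition 2.5 it explodes only if this integral converges.*
3. *At $\infty$, with $a<1$: $X$ does not explode, and it comes down from infinity if and only if $\int^\infty\frac{du}{ug(u)}<\infty$.*

*In the sufficiency statements, $g$ may be any positive one-sided doubling minorant of $G_{a'}$.*

Since $G_{a'}\ge\frac{a'-1}{a-1}G_a$, the last sentence covers the hypothesis $G_a\ge|\ln u|^r$, $r>1$.

In the critical regime the zero of $a\mapsto Q_a(u)$ tends to $1$.

**Theorem 2.7.** *Suppose that, near the boundary, Condition 2.5 holds, $V$ is one-sided doubling, and $Q_{a(u)}(u)=0$ for a function $a(u)\to1$ satisfying*

$$\sum_n\ \operatorname*{osc}_{[e^n,e^{n+1}]}a(\cdot)<\infty.\tag{2.2}$$

*Here the sum is over the intervals near the boundary; bounded variation of $a(\cdot)$ suffices. For a fixed $u_0$ near the boundary define*

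$$s(u)=\int_{u_0}^u\exp\Big\{-\int_{u_0}^v\frac{a(w)}w\,dw\Big\}dv,\qquad m(du)=\frac{du}{u^2V(u)s'(u)}.$$

1. *At $0$: $X$ becomes extinct if and only if $\int_0(s(u)-s(0))\,m(du)<\infty$.*
2. *At $\infty$: $X$ explodes if and only if $\int^\infty(s(\infty)-s(u))\,m(du)<\infty$.*
3. *At $\infty$: $X$ comes down from infinity if and only if $s(\infty)=\infty$ and $\int^\infty s(u)\,m(du)<\infty$.*

These are Feller's tests for the diffusion with generator $V(u)[u^2f''(u)+a(u)uf'(u)]$.

### 2.3. Processes with stable branching

Let $\pi(dz)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}z^{-1-\alpha}dz$ with $1<\alpha<2$. A beta integral gives

$$Q_a(u)=\frac{\gamma_0(u)}u-\frac a2\frac{\gamma_1(u)}{u^2}-\frac{\Gamma(a+\alpha-1)}{\Gamma(a)}\frac{\gamma_2(u)}{u^\alpha}.\tag{2.3}$$

Put $v=\gamma_1u^{-2}+\gamma_2u^{-\alpha}$, $p_0=\gamma_0/(uv)$, $p_1=\gamma_1/(u^2v)$ and $R=v+|\gamma_0|/u$.

**Corollary 2.8.** *Suppose that $p_0$, $p_1$ and $R$ are monotone near the boundary. Then $D/v$ has a limit $\Delta\in[-\infty,\infty]$ there.*

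- *If $\Delta<0$, Theorem 2.6 applies with $a<1$ and $g\asymp R$.*
- *If $\Delta>0$, Theorem 2.6 applies with $a>1$ and $g\asymp R$, and Condition 2.5 holds.*
- *If $\Delta=0$, Theorem 2.7 applies with $V\asymp R$.*

Logarithmico-exponential functions are eventually monotone (Hardy (1910)). So the corollary decides all three behaviors whenever the $\gamma_i$ are such functions near the boundary.

**Example 2.9.** Let $d_\alpha=\Gamma'(\alpha)/\Gamma(\alpha)-\Gamma'(1)>0$ and $k\in\mathbb R$, and let $\rho$ be one-sided doubling. Near the boundary take

$$\gamma_1=0,\qquad\gamma_2=u^\alpha\rho(u),\qquad\gamma_0=\Gamma(\alpha)u\rho(u)\Big(1+\frac{kd_\alpha}{\ln u}\Big).$$

By (2.3), $a(u)$ is monotone and equals $1+k/\ln u+O(\ln^{-2}u)$. Thus $us'(u)\asymp|\ln u|^{-k}$, and Theorem 2.7 gives the following.

- $X$ becomes extinct if and only if $k>1$ and $\int_0\frac{|\ln u|}{u\rho(u)}du<\infty$.
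- $X$ explodes if and only if $k>1$ and $\int^\infty\frac{\ln u}{u\rho(u)}du<\infty$.
- $X$ comes down from infinity if and only if either $k<1$ and $\int^\infty\frac{\ln u}{u\rho(u)}du<\infty$, or $k=1$ and $\int^\infty\frac{\ln u\,\ln\ln u}{u\rho(u)}du<\infty$.

For $k=0$ and $\rho=(\ln u)^r$, the threshold for coming down is $r=2$. Theorem 2.1 of Ma, Yang and Zhou (arXiv version) leaves $2<r\le4$ undecided.

### 2.4. Sharpness

Dividing all three rates by a function $\varphi>0$ is a time change. It multiplies $W_0$ and $U_0$ by $\varphi$ and leaves $\varrho_0$ unchanged. Parts 1 and 3 of Theorem 2.3 are therefore linear in $\varphi$, as are all of Feller's tests. For explosion this is impossible in general.

**Proposition 2.10.** *There are $\gamma_i$, $\pi$ and smooth functions $\varphi_1,\varphi_2>0$ such that the processes with rates $\gamma_i/\varphi_1$ and $\gamma_i/\varphi_2$ explode, but the process with rates $\gamma_i/(\varphi_1+\varphi_2)$ does not. Hence there is no measure $\Lambda$ such that the process with rates $\gamma_i/\varphi$ explodes exactly when $\int\varphi\,d\Lambda<\infty$.*

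In particular, the converse in Theorem 2.3(4) fails in general. The proof also shows that the doubling hypothesis cannot be dropped from Theorem 2.6(2). For related failures of integral tests for perpetual integrals, see Kolb and Savov (2020) and Baguley, Döring and Kyprianou (2020).

**Proposition 2.11.** *Theorem 2.7 becomes false, even for stable $\pi$, if (2.2) is replaced by the assumption that its $n$th term is $O(1/n)$.*

## 3. Existence and uniqueness of the scale measures

The generator of $X$ can be written as

$$Lf(u)=\gamma_0(u)f'(u)+\tfrac12\gamma_1(u)f''(u)+\gamma_2(u)\int_0^\infty[f'(u+z)-f'(u)]\bar\pi(z)dz.$$

By Itô's formula, Dynkin's formula holds up to $\tau_\ell^-\wedge\tau_b^+$ for every $f\in C^2$ such that $f$ and $f'$ are bounded on $[\ell,\infty)$.

**Lemma 3.1.** *Let $0<\ell<x<b$ and $T=\tau_\ell^-\wedge\tau_b^+$. Then $\mathbb E_xT<\infty$ and $0<\mathbb P_x\{\tau_\ell^-<\tau_b^+\}<1$. Consequently $X$ hits any given $y>\ell$ before $\tau_\ell^-$ with positive probability. On $\{\zeta<\infty\}$, $X_t$ tends to $0$ or $\infty$ as $t\uparrow\zeta$.*

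*Proof.* We use exponential test functions, as in Section 4 of LYZ. For $f(u)=e^{-\lambda u}$,

$$\frac{Lf}{\lambda f}=-\gamma_0+\frac\lambda2\gamma_1+\gamma_2\int_0^\infty(1-e^{-\lambda z})\bar\pi(z)dz.$$

This is continuous in $u$ and increasing in $\lambda$. By Condition 2.1 it is eventually positive at each $u$. By compactness, $\inf_{[\ell,b]}Lf>0$ for some $\lambda$. Dynkin's formula gives $\mathbb E_xT<\infty$ and $\mathbb E_xf(X_T)>f(x)$. Hence the lower exit has positive probability.

Next take $f$ bounded and nondecreasing, with bounded derivative and $f'(u)=e^{\lambda u}$ on $[\ell,b+1]$. On $[\ell,b]$,

$$e^{-\lambda u}Lf\ge\gamma_0+\frac\lambda2\gamma_1+\gamma_2\Big[\int_0^1(e^{\lambda z}-1)\bar\pi(z)dz-\Pi(1)\Big],$$

which is positive for large $\lambda$. Hence the upper exit has positive probability. To hit $y$, the process can first exceed it and then descend to it.

Finally, there are no negative jumps, so the successive passages from $b$ down to $\ell$ take independent, identically distributed positive times. Only finitely many occur in finite time. Thus $X$ has a limit in $[0,\infty]$ at a finite $\zeta$. By the definition of $\zeta$, the limit is $0$ or $\infty$. ∎

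Let $\mu$ be a signed measure on $[\ell,b)$ that is finite on compact subsets. Define

$$\mathcal V\mu(dy)=\tfrac12\gamma_1(y)\mu(dy)+\Big(\int_{[\ell,y)}K_q(u,y)\mu(du)\Big)dy.$$

Suppose that $f\in C^2$ vanishes on $[b',\infty)$ for some $b'<b$. The function $\Pi$ is integrable near $0$, so Fubini's theorem gives

$$\int(L-q)f\,d\mu=\int f''\,d\mathcal V\mu,\qquad f(x)=\int f''(y)(y-x)^+dy.\tag{3.1}$$

Here $f''$ can be any continuous function with compact support in $[\ell,b)$. Therefore (2.1) is equivalent to

$$\int(L-q)f(y)\,W_q(x,dy)=f(x)\quad\text{for all }f\in C^2\text{ vanishing near }\infty.\tag{3.2}$$

**Lemma 3.2.** *If $\mathcal V\mu=0$ on $[\ell,b)$, then $\mu=0$.*

*Proof.* Suppose not. Translate the left end of the support of $\mu$ to $0$, and write $\|\cdot\|_\delta$ for total variation on $[0,\delta)$. Then $\|\mu\|_\delta>0$ for all $\delta>0$.

If $\gamma_1(0)>0$, the equation gives

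$$\|\mu\|_\delta\le C\|\mu\|_\delta\sup_{0\le u<\delta}\int_u^\delta|K_q(u,y)|dy=o(1)\|\mu\|_\delta\qquad(\delta\downarrow0),$$

a contradiction.

So let $\gamma_1(0)=0$. Then $\gamma_2>0$ near $0$. Put $\nu=\gamma_2\mu$ and $\sigma=\gamma_1/(2\gamma_2)$, which is Lipschitz near $0$. Differentiating the equation in the sense of distributions gives

$$(\sigma\nu)'+(\Pi*\nu)'=\xi:=\gamma_0\mu+q\mu([0,y))dy,\qquad\|\xi\|_\delta\le C\|\nu\|_\delta.$$

*Case $\Pi(0+)=\infty$.* We combine a commutator bound, as in DiPerna and Lions (1989), with Kato's inequality. Let $\phi_\varepsilon$ be a standard mollifier supported in $(0,\varepsilon)$, and put $w=\phi_\varepsilon*\nu$. Then $(\sigma w)'+(\Pi*w)'=r$, where

$$r(y)=\phi_\varepsilon*\xi(y)+\sigma'(y)w(y)+\int(\sigma(y)-\sigma(u))\phi_\varepsilon'(y-u)\nu(du).$$

Thus $\int_0^\delta|r|\le C\|\nu\|_\delta$, with $C$ independent of $\varepsilon$ and of small $\delta$.

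For Lipschitz $v$ vanishing on $(-\infty,0]$, we have $(\Pi*v)'(y)=\int_0^\infty(v(y)-v(y-z))\bar\pi(z)dz$. Applying this to $w$ and $|w|$ gives, almost everywhere,

$$(\sigma|w|)'+(\Pi*|w|)'\le r\operatorname{sgn}w.$$

Integrate over $(0,\delta)$. Since $\sigma\ge0$ and $\Pi$ is nonincreasing, we obtain $\Pi(\delta)\int_0^\delta|w|\le C\|\nu\|_\delta$. Letting $\varepsilon\to0$ gives $\Pi(\delta)\le C$ for all small $\delta$, a contradiction.

*Case $\Pi(0+)<\infty$.* By Condition 2.1, $\beta:=\Pi(0+)-\gamma_0/\gamma_2$ is bounded below by a positive constant near $0$. The equation shows that $\sigma\nu=v(y)dy$, where $v$ has bounded variation and distributional derivative

$$v'=-\beta\nu+e(y)dy,\qquad e(y)=\bar\pi*\nu(y)+q\mu([0,y)).$$

Note that $\int_0^\delta|e|=o(1)\|\nu\|_\delta$.

Let $O=\{y\in(0,\delta):\sigma(y)>0\}$. On a component $I$ of $O$, $\nu$ has density $v/\sigma$. So $v$ is absolutely continuous there, and $|v|'\le-\beta|v|/\sigma+|e|$. Since $v/\sigma$ is integrable and $\sigma$ is Lipschitz, $v$ tends to $0$ at each endpoint of $I$ other than $\delta$. Hence $\int_I\beta\,d|\nu|\le\int_I|e|$.

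Also $v=0$ almost everywhere off $O$, so $v(y)=\int_0^y1_Ov'$ almost everywhere. Thus $v'$ does not charge $[0,\delta)\setminus O$, and on that set $\beta\nu=e\,dy$. Altogether $\|\nu\|_\delta\le C\int_0^\delta|e|=o(1)\|\nu\|_\delta$, a contradiction. ∎

*Proof of Proposition 2.2.* For $0<\ell<x<b\le\infty$ put

$$U_q^{\ell,b}(x,A)=\mathbb E_x\int_0^{\tau_\ell^-\wedge\tau_b^+}e^{-qt}1_A(X_t)dt,\qquad p_q^{\ell,b}(x)=\mathbb E_x[e^{-q\tau_\ell^-};\tau_\ell^-<\tau_b^+].$$

Let $b<\infty$ and let $f$ be as in (3.1). Dynkin's formula gives

$$\int(L-q)f\,dU_q^{\ell,b}(x,\cdot)=p_q^{\ell,b}(x)f(\ell)-f(x).$$

By (3.1), the measure $U_q^{\ell,b}(x,\cdot)/p_q^{\ell,b}(x)$ solves the equation for $W_q(\ell,\cdot)$ on $[\ell,x)$. By Lemma 3.2, these solutions are consistent as $x$ increases. They define the unique solution on $[\ell,\infty)$. It is nonnegative, and it charges open intervals by Lemma 3.1 and right continuity of the paths.

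Lemma 3.2 now also gives

$$U_q^{\ell,b}(x,\cdot)=p_q^{\ell,b}(x)W_q(\ell,\cdot)-W_q(x,\cdot)\quad\text{on }[\ell,b).\tag{3.3}$$

By monotone convergence this holds for $b=\infty$ as well. In particular, $W_q(x,\cdot)\le p_q^{\ell,\infty}(x)W_q(\ell,\cdot)$.

Let $A=(b,b+1)$ with $b>x$. By the strong Markov property at $\tau_b^+$ and (3.3),

$$U_q^{\ell,\infty}(x,A)\le\mathbb E_x\big[e^{-q\tau_b^+}p_q^{\ell,\infty}(X_{\tau_b^+});\tau_b^+<\tau_\ell^-\big]W_q(\ell,A)=\big(p_q^{\ell,\infty}(x)-p_q^{\ell,b}(x)\big)W_q(\ell,A).$$

Hence $W_q(x,A)/W_q(\ell,A)$ lies between $p_q^{\ell,b}(x)$ and $p_q^{\ell,\infty}(x)$. Letting $b\to\infty$, we obtain

$$\varrho_q=\mathbb E_x[e^{-q\tau_\ell^-};\tau_\ell^-<\infty],\qquad U_q=U_q^{\ell,\infty}(x,\cdot).\tag{3.4}$$

∎

## 4. Foster–Lyapunov functions on the logarithmic scale

We now regard $D,V,Q_a$ and $g$ as functions of $y=\ln u$. The hypotheses of Theorem 2.6 or 2.7 hold on a half-line $J=(-\infty,y_0]$ or $J=[y_0,\infty)$, with $y_0$ an integer. Put

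$$A(y)=\frac{\gamma_1(u)}{2u^2},\qquad\nu_y(r)=\gamma_2(u)\bar\pi(u(e^r-1)).$$

If $y\mapsto f(e^y)$ has derivative $h$, then $Lf(e^y)=\mathcal Mh(y)$, where

$$\mathcal Mh(y)=D(y)h(y)+A(y)h'(y)+\int_0^\infty[h(y+r)-h(y)]\nu_y(r)dr.\tag{4.1}$$

Moreover, $V=A+\int_0^1r\nu_y(r)dr>0$ and

$$Q_{1+\theta}(y)=e^{\theta y}\mathcal M(e^{-\theta\,\cdot})(y)=D-\theta A-\int_0^\infty(1-e^{-\theta r})\nu_y(r)dr.\tag{4.2}$$

With $\delta=\kappa/4$, Condition 2.5 implies

$$\int_1^\infty e^{4\delta r}\nu_y(r)dr\le CV(y),\qquad y\in J.\tag{4.3}$$

We shall use the product rule $\mathcal M(hk)=k\mathcal Mh+\mathcal E(h,k)$, where

$$\mathcal E(h,k)(y)=A(y)h(y)k'(y)+\int_0^\infty h(y+r)[k(y+r)-k(y)]\nu_y(r)dr.$$

If $h>0$ and $k$ is monotone, then $\mathcal E(h,k)$ has the sign of $k'$. If also $|h'|\le\delta h$, then

$$|\mathcal E(h,k)(y)|\ge e^{-1}V(y)h(y)\min_{[y,y+1]}|k'|.\tag{4.4}$$

Fix a $C^1$ function $k_0$ that equals $1$ on $(-\infty,-1]$, equals $0$ on $[3,\infty)$, and has $k_0'<0$ on $(-1,3)$. Put $k_n=k_0(\cdot-n)$. If (4.3) holds and $|h'|\le\delta h$, then

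$$|\mathcal E(h,k_n)(y)|\le CV(y)h(n)e^{-2\delta(n-y)}1_{\{y<n+3\}},\qquad y\in J.\tag{4.5}$$

For $y\ge n-2$ this is immediate. For $y<n-2$, only $r\ge n-1-y$ contributes. There we use $h(y+r)\le h(n)e^{\delta(n-y)}e^{\delta r}$ and (4.3).

**Lemma 4.1.** *In the setting of Theorem 2.6, $V\le Cg$ on $J$. If $a<1$, or if Condition 2.5 holds, then $|D|+V+\int_1^\infty\nu_y(r)dr\le Cg$ on $J$.*

*Proof.* Since $G_a\ge0$ and $Q$ is decreasing in its index, $g\ge|a'-1|\,|Q_a-Q_{a'}|$. By (4.2), this is at least $cV$. If $a<1$, it is at least $c\big(V+\int_1^\infty e^{(1-a')r}\nu_y(r)dr\big)$. Also by (4.2),

$$|D-Q_{a'}|\le C\Big(V+\int_1^\infty\big(1\vee e^{(1-a')r}\big)\nu_y(r)dr\Big).$$

The claims follow, using (4.3) when $a>1$. ∎

In the setting of Theorem 2.7, put $\vartheta(y)=a(e^y)-1$ on $J$. This function is continuous, because $Q$ is jointly continuous and strictly monotone in its index. Extend it continuously to $\mathbb R$ by a constant, and put

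$$h_0(y)=\exp\Big\{-\int_{y_0}^y\vartheta\Big\}.$$

On $J$, $h_0$ is a constant multiple of $us'(u)$. The next lemma is in the spirit of Levinson's theorem on asymptotic integration.

**Lemma 4.2.** *After shrinking $J$, there are $C^1$ functions $h_\pm\asymp h_0$ on $\mathbb R$ such that $|h_\pm'|\le\delta h_\pm$, and $\mathcal Mh_+\le0\le\mathcal Mh_-$ on $J$.*

*Proof.* Let $o_n$ be the oscillation of $\vartheta$ on $[n,n+1]$. By shrinking $J$, we can make $\sup|\vartheta|\le\delta/2$ and $\sum o_n$ as small as we wish. The function

$$\eta(y)=\sum_ne^{-\delta|y-n|}o_n$$

is continuous, integrable and bounded by $\sum o_n$. For $r\ge0$,

$$\eta(y+r)\ge e^{-\delta r}\eta(y),\qquad|\vartheta(y+r)-\vartheta(y)|\le e^{\delta(r+1)}\eta(y).$$

Since $Q_{1+\vartheta(y)}(y)=0$ on $J$, equations (4.1)–(4.3) give

$$\frac{|\mathcal Mh_0(y)|}{h_0(y)}\le\int_0^\infty\Big|e^{-\int_y^{y+r}\vartheta}-e^{-r\vartheta(y)}\Big|\nu_y(r)dr\le\eta(y)\int_0^\infty re^{\delta(2r+1)}\nu_y(r)dr\le C_1\eta(y)V(y).$$

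The constant $C_1$ is not affected by shrinking $J$. Put $K=e^3C_1$, and shrink $J$ so that $K\eta\le\delta/2$. Let $j_\pm(y)=\exp\{\mp K\int_{y_0}^y\eta\}$, which is bounded above and away from $0$. Then $\min_{[y,y+1]}|j_\pm'|\ge e^{-2}K\eta(y)j_\pm(y)$. By (4.4),

$$\mp\mathcal E(h_0,j_\pm)\ge C_1\eta Vh_0j_\pm\ge j_\pm|\mathcal Mh_0|.$$

Thus $h_\pm=h_0j_\pm$ have the required properties. ∎

Write $I_n=[n,n+1)$ and $I_n^N=[n-N,n+3)$.

**Lemma 4.3.** *Let $R$ be one-sided doubling. Let $\omega>0$ vary by at most a fixed factor on each unit interval. For every $N$, the three expressions*

$$\sum_n\frac{\omega(n)}{\sup_{I_n^N}R},\qquad\int\frac{\omega(y)}{R(y)}dy,\qquad\sum_n\frac{\omega(n)}{\inf_{I_n}R}$$

*converge or diverge together at the boundary.*

*Proof.* Each of the first two is bounded by a constant times the next. By doubling, $\sup_{I_n^N}R\le C\inf_{I_{n+d}}R$ for one of the choices $d=\pm(N+3)$. So convergence of the first implies convergence of the third. ∎

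## 5. Proofs of the main results in Section 2

We first record a zero–one law. Let $E$ be either $\{\tau_\ell^-=\infty\}$ or $\{\tau_\infty^+<\infty=\tau_\ell^-\}$. Then

$$\sup_{y>\ell}\mathbb P_y(E)<1\quad\Longrightarrow\quad\mathbb P_y(E)=0\ \text{ for all }y>\ell.\tag{5.1}$$

Indeed, $E$ is determined by the path up to the finite stopping times $\tau_\ell^-\wedge\tau_n^+$, $n\ge1$. By the strong Markov property, its conditional probabilities at these times are bounded by the supremum. They converge almost surely to $1_E$ by Lévy's theorem.

### Proof of Theorem 2.3

(1) Suppose that the supremum equals $M<\infty$. Take $\varepsilon<y<b<\ell$. By (3.3),

$$p_0^{\varepsilon,b}(y)\ge W_0(y,[y,b))/M>0,\qquad\mathbb E_y[\tau_\varepsilon^-\wedge\tau_b^+]\le U_0^{\varepsilon,\ell}(y,[\varepsilon,\ell))\le M.$$

Letting $\varepsilon\downarrow0$ gives

$$\mathbb P_y\{\tau_0^-<\tau_b^+\}>0.\tag{5.2}$$

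Conversely, suppose that $X$ becomes extinct. Then $p:=\mathbb P_\ell\{\tau_0^-<t\wedge\tau_b^+\}>0$ for some $t$ and $b>\ell$. A path from $\ell$ to $0$ visits every $y\le\ell$. So the same probability from any such $y$ is at least $p$.

By the strong Markov property, the time spent in $(0,\ell)$ before $\tau_0^-\wedge\tau_b^+$ exceeds $jt$ with probability at most $(1-p)^j$. Its mean is at most $t/p$. By (3.3),

$$W_0(\varepsilon,[\varepsilon,\ell))=U_0^{\varepsilon,b}(\ell,[\varepsilon,\ell))\big/p_0^{\varepsilon,b}(\ell)\le t/p^2.$$

(2) Let $E=\{\tau_\infty^+<\infty=\tau_\ell^-\}$. If $X$ explodes, it tends to $\infty$ at the explosion time. The Markov property at a rational time then gives $\mathbb P_y(E)>0$ for some $y>\ell$. By Lemma 3.1, $\mathbb P_x(E)>0$. Thus explosion is equivalent to $\mathbb P_x(E)>0$. By (3.4),

$$U_1([\ell,\infty))=1-\mathbb E_xe^{-(\tau_\ell^-\wedge\tau_\infty^+)}=1-\varrho_1-\mathbb E_x[e^{-\tau_\infty^+};E].$$

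(3) Suppose that $\varrho_0=1$ and $W_0(\ell,[\ell,\infty))<\infty$. By (3.4) and Lemma 3.1, $\tau_\ell^-<\infty$ almost surely from every starting point. For $\ell<b<y$, (3.3) gives

$$\mathbb E_y\tau_b^-\le W_0(b,[b,\infty))\le W_0(\ell,[b,\infty)).$$

The right side tends to $0$ as $b\to\infty$, so $X$ comes down from infinity.

Now suppose only that $X$ does not stay infinite. The probability $\mathbb P_y\{\tau_b^-<t\}$ is nonincreasing in $y$. With Lemma 3.1, this gives $p:=\inf_{y>\ell}\mathbb P_y\{\tau_\ell^-\le t\}>0$ for some $t$. Then $\varrho_0=1$ by (5.1), and $\mathbb E_y\tau_\ell^-\le t/p$. By (3.3), $W_0(\ell,[\ell,y))\le t/p$ for every $y$. This proves both the converse and the dichotomy.

(4) By (3.4), $U_0([\ell,\infty))=\mathbb E_x[\tau_\ell^-\wedge\tau_\infty^+]$ and $1-\varrho_0=\mathbb P_x\{\tau_\ell^-=\infty\}$. The first claim follows.

Suppose that $\gamma_2$ is nondecreasing and $X$ explodes. The proof of (2) gives $\varrho_0<1$. By Theorem 3.1(ii) of LYZ, which rests on Dawson and Li (2012), solutions with ordered initial values remain ordered. So $\mathbb P_y\{\tau_\infty^+\le t\}\ge\mathbb P_x\{\tau_\infty^+\le t\}>0$ for large $t$ and all $y\ge x$. For $\ell<y\le x$ and large $t$, we have $\mathbb P_y\{\tau_\ell^-\le t\}\ge\mathbb P_x\{\tau_\ell^-\le t\}>0$. Hence $\tau_\ell^-\wedge\tau_\infty^+$ has a geometric tail, and its mean is finite. ∎

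### Proofs of Theorems 2.6 and 2.7

We call the two settings *noncritical* and *critical*, and treat them together. Let $Y=\ln X$. From now on, subscripts of $\mathbb P$ and $\mathbb E$ in this proof denote the starting point of $Y$.

In the critical case put $R=V$ and take $h_\pm$ from Lemma 4.2. In the noncritical case put $R=g$, and denote $e^{(1-a')y}$ by $h_+$ if $a<1$ and by $h_-$ if $a>1$. By (4.2),

$$\mathcal Mh_\pm=\mp gh_\pm/|a'-1|.$$

The product rule, together with (4.4) in the critical case, gives on $J$

$$\mathcal M(h_+k_n)\le-c\,h_+(n)R1_{I_n},\qquad\mathcal M(h_-(1-k_n))\ge c\,h_-(n)R1_{I_n}.\tag{5.3}$$

Fix a nonnegative $C^1$ function $\phi_0$ supported in $(0,1)$ with integral $1$, and put $\phi_n=\phi_0(\cdot-n)$. Constants below do not depend on $n$, on $l$, or on the starting point.

**Step 1: return from above.** Let $J=[y_0,\infty)$ and $\ell=e^{y_0}$. Suppose that $\int^\infty h_+=\infty$. Apply Dynkin's formula to $F(y)=\int_{y_0}^yh_+k_n$ and use (5.3). The probability that $Y$ exceeds $n-1$ before hitting $y_0$ is at most

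$$\int_{y_0}^yh_+\Big/\int_{y_0}^{n-1}h_+,$$

which tends to $0$ as $n\to\infty$. Thus $\varrho_0=1$, and $X$ does not explode.

Suppose instead that $\int^\infty h_-<\infty$. Dynkin's formula for $F(y)=\int_y^\infty h_-$ gives $\mathbb P_y\{\tau_\ell^-<\infty\}\le F(y)/F(y_0)<1$. Thus $\varrho_0<1$, and $X$ stays infinite.

In the critical case, therefore, $\varrho_0=1$ exactly when $s(\infty)=\infty$.

At the boundary $0$ with $a>1$, Dynkin's formula for $u^{1-a}$ gives $p_0^{\varepsilon,b}(x)\le(\varepsilon/x)^{a-1}$ for small $b$. This rules out (5.2), and hence extinction.

**Step 2: estimates of the scale measure.** Consider the critical case, or the noncritical case with $a<1$. For an integer $l$, let $\mu_l$ be the image of $W_0(e^l,\cdot)$ under $\ln$. By (3.2),

$$-\int\mathcal Mh\,d\mu_l=\int_l^\infty h\quad\text{for all }h\in C^1\text{ vanishing near }+\infty.\tag{5.4}$$

Put $\omega_l(y)=\int_l^yh_0/h_0(y)$ in the critical case, and $\omega_l\equiv1$ otherwise. We claim that there is $N$ such that, whenever $n\ge l+2$ and $[l,n+3]\subset J$,

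$$\int_{I_n}R\,d\mu_l\le C\omega_l(n),\qquad\int_{I_n^N}R\,d\mu_l\ge c\,\omega_l(n).\tag{5.5}$$

Put $M_j=\int_{I_j}R\,d\mu_l$. Taking $h=h_+k_j$ in (5.4) and using (5.3) gives

$$M_j\le C\int_l^{j+3}h_+\Big/h_+(j),\qquad l\le j\le n.\tag{5.6}$$

This proves the upper bound.

For the noncritical lower bound, take $h=\phi_n$. We have $\mathcal M\phi_n\ge0$ off $I_n$, and $|\mathcal M\phi_n|\le Cg$ on $I_n$ by Lemma 4.1. So $1\le CM_n$.

For the critical lower bound, take $h=h_-k_n$. Since $-\mathcal Mh\le|\mathcal E(h_-,k_n)|$, (4.5) gives

$$\omega_l(n)\le C\sum_{j=l}^{n+2}e^{-2\delta(n-j)}M_j.$$

By (5.6), $M_j\le Ce^{\delta(n-j)}\omega_l(n)$ for $j\le n-3$. So the terms with $j<n-N$ contribute at most $Ce^{-\delta N}\omega_l(n)$. For large $N$ they can be absorbed into the left side, which proves (5.5).

**Step 3: extinction and coming down from infinity.** At $\infty$, take $l=y_0$. By (5.5) and Lemma 4.3, $\mu_l$ is finite if and only if $\int^\infty\omega_l/R\,dy<\infty$. Now apply Step 1 and Theorem 2.3(3).

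At $0$, let $l\to-\infty$. Both $\mu_l$ and $\omega_l$ increase, to limits $\mu$ and $\omega$, and (5.5) passes to the limit. If $\omega\equiv\infty$, then $\mu(I_n^N)=\infty$. Otherwise Lemma 4.3 shows that $\mu((-\infty,y_0-3))<\infty$ if and only if $\int_{-\infty}\omega/R\,dy<\infty$. Now apply Theorem 2.3(1).

In the critical case $m(du)=dy/(V\,us'(u))$, so these are the integrals in Theorem 2.7. Parts 1 and 3 of both theorems follow.

**Step 4: sufficiency for explosion.** By Step 1, it remains to consider the critical case with $s(\infty)<\infty$, and the noncritical case with $a>1$. Put $\omega(y)=\int_y^\infty h_0/h_0(y)$ and $\omega\equiv1$, respectively. The test integral is $\int^\infty\omega/R\,dy$. With $\ell=e^{y_0}$, let

$$T=\tau_\ell^-\wedge\tau_\infty^+,\qquad T_n=\int_0^TR(Y_t)1_{I_n}(Y_t)dt.$$

If $h\ge0$ is one of the test functions below and $F(y)=\int_y^\infty h$, Dynkin's formula reads

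$$\mathbb E_y\int_0^{\tau_\ell^-\wedge\tau_b^+}\mathcal Mh(Y_t)dt=F(y)-\mathbb E_yF(Y_{\tau_\ell^-\wedge\tau_b^+}).\tag{5.7}$$

Take $h=h_-(1-k_n)$, use (5.3), and let $b\to\infty$. This gives

$$\sup_{y\ge y_0}\mathbb E_yT_n\le C\omega(n),\qquad n\ge y_0.\tag{5.8}$$

If the test integral converges, Lemma 4.3 gives $\mathbb E_yT<\infty$. Since $\varrho_0<1$, $X$ explodes.

The sufficiency arguments in Steps 3 and 4 use only the upper bounds. These remain true when $g$ is replaced by a minorant, which proves the last sentence of Theorem 2.6.

**Step 5: necessity for explosion.** Assume Condition 2.5, and suppose that the test integral diverges. Take $h=h_+(1-k_n)/h_0(n)$ in the critical case, and $h=\phi_n$ otherwise. By (4.5), or by (4.3) and Lemma 4.1,

$$\mathcal Mh(z)\le CR(z)e^{-2\delta(n-z)}1_{\{z<n+3\}},\qquad z\in J.$$

For $n\ge y+1$ we have $F(y)=F(y_0)\ge c\,\omega(n)$. As $b\to\infty$, the right side of (5.7) tends to $F(y_0)\mathbb P_y\{\tau_\ell^-=\infty\}$. Hence

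$$\omega(n)\,\mathbb P_y\{\tau_\ell^-=\infty\}\le C\sum_{j=y_0}^{n+2}e^{-2\delta(n-j)}\mathbb E_yT_j.\tag{5.9}$$

In the critical case, $|h_0'|\le\delta h_0$ implies $\omega\ge1/\delta$. In both cases it follows that $\omega(j)\le2e^{\delta(n-j)}\omega(n)$ for $j\le n$.

Suppose that $\mathbb P_y\{\tau_\ell^-=\infty\}\ge1/2$. By (5.8), we can absorb the terms with $j<n-N$ in (5.9), with $N$ independent of $y$. Then $S_n=\sum_{j=n-N}^{n+2}T_j$ satisfies, for all large $n$,

$$\mathbb E_yS_n\ge c\,\omega(n),\qquad\mathbb E_yS_n^2\le2\big(\sup_z\mathbb E_zS_n\big)^2\le C\omega(n)^2.$$

The second moment bound is Kac's formula. The Paley–Zygmund inequality gives $\mathbb P_y\{S_n\ge c\,\omega(n)/2\}\ge p$, with $p>0$ independent of $y$ and $n$.

We finish with the argument of Jeulin's lemma. Each block belongs to $N+3$ windows, so $(N+3)T\ge\sum_nS_n/\sup_{I_n^N}R$. Take expectations on $\{T\le M\}$, summing over large $n$:

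$$(N+3)M\ge\big(\mathbb P_y\{T\le M\}+p-1\big)^+\sum_n\frac{c\,\omega(n)}{2\sup_{I_n^N}R}.$$

The series diverges by Lemma 4.3. So $\mathbb P_y\{T\le M\}\le1-p$ for every $M$.

Thus, for every starting point,

$$\mathbb P_y\{\tau_\infty^+<\infty=\tau_\ell^-\}\le\max\{1/2,1-p\}<1.$$

By (5.1) this probability is $0$. By the proof of Theorem 2.3(2), $X$ does not explode. ∎

### Proof of Corollary 2.8

Condition 2.5 holds, and $V\asymp v$. By (2.3),

$$Q_a/v=p_0-ap_1/2-(1-p_1)\Gamma(a+\alpha-1)/\Gamma(a).$$

If $\Delta\ne0$, then for $a$ close to $1$, $Q_a$ has the sign of $\Delta$ near the boundary, and $|Q_a|\asymp R$. This gives the first two cases.

If $\Delta=0$, then $p_0$ is bounded, so $V\asymp R$. The derivative of $Q_a/v$ in $a$ at $a=1$ is negative for every $p_1\in[0,1]$. By the implicit function theorem, $a(u)$ tends to $1$ and is a smooth function of $(p_0,p_1)$. Hence it has bounded variation. ∎

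### Proof of Proposition 2.10

Take $\pi=\delta_1$, $\gamma_0=\gamma_2=1$ and $\gamma_1(u)=10^{-2}(1+u)^{-2}$. Then $X_t=x+N_t+M_t$, where $N$ is a unit Poisson process and $M$ is a continuous martingale. This process does not explode.

Let $x\in\{1,3/2\}$ and $S=\inf\{t:|M_t|\ge1/5\}$. Before $S$ we have $X_t\ge N_t+4/5$. Therefore

$$\mathbb E\langle M\rangle_S\le10^{-2}\,\mathbb E\int_0^\infty(1+N_t)^{-2}dt=10^{-2}\sum_{j\ge1}j^{-2}<1/50,$$

and so $\mathbb P\{S<\infty\}<1/2$. On $\{S=\infty\}$, the process tends to $\infty$ and stays within $1/5$ of $x+\mathbb Z$.

Choose a smooth periodic $\chi$ with values in $[0,1]$, equal to $0$ within $1/5$ of $\mathbb Z$ and to $1$ within $1/5$ of $\mathbb Z+1/2$. Put

$$\varphi_1=(1+u)^{-2}+\chi,\qquad\varphi_2=(1+u)^{-2}+1-\chi.$$

The process with rates $\gamma_i/\varphi$ has lifetime $\int_0^\zeta\varphi(X_t)dt$. On $\{S=\infty\}$, this is finite for $\varphi_1$ when $x=1$, and for $\varphi_2$ when $x=3/2$. So both processes explode. Since $\varphi_1+\varphi_2\ge1$, the third does not.

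For the rates $\gamma_i/\varphi_1$ and any $a>1$, we have $G_a(u)\asymp1/(u\varphi_1(u))$ at $\infty$. Condition 2.5 holds there, and $\int^\infty\varphi_1=\infty$. Thus the doubling hypothesis is needed in Theorem 2.6(2). ∎

### Proof of Proposition 2.11

Let $\pi$ be stable. For large $u=e^y$, take $\gamma_1=2u^3(2+\sin y)$ and $\gamma_2=u^{\alpha+1}$. Then $A=u(2+\sin y)$, $V\asymp u$ and $\nu_y(r)=u\nu(r)$, where $\nu(r)=\bar\pi(e^r-1)$.

Put $h(y)=1-K\sin y/y$. For large $y$, choose $D$, and hence $\gamma_0$, so that $\mathcal Mh=0$. Extend the rates smoothly, with $\gamma_1,\gamma_2>0$. Since $h\to1$, the first argument of Step 1 applies with $h_+=h$. So $X$ does not explode.

Let

$$c_0=\int_0^\infty r\nu(r)dr,\qquad c_1=\int_0^\infty\sin r\,\nu(r)dr,\qquad c_2=\int_0^\infty(1-\cos r)\nu(r)dr>0.$$

Expanding $\mathcal Mh=0$ gives

$$D/u=(K/y)\big[(2+c_1+\sin y)\cos y-c_2\sin y\big]+O(y^{-2}).$$

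By (4.2),

$$a(e^y)-1=\frac{KP(y)}y+O(y^{-2}),\qquad P(y)=\frac{(2+c_1+\sin y)\cos y-c_2\sin y}{2+c_0+\sin y}.$$

So the $n$th term of (2.2) is $O(1/n)$.

The part of $P$ containing $\cos y$ has mean zero over a period, and the other part has positive mean. Thus the mean $\bar P$ is positive, and $us'(u)\asymp y^{-K\bar P}$. If $K\bar P>1$, the integral in Theorem 2.7(2) is comparable to $\int^\infty ye^{-y}dy<\infty$. The test would then predict explosion, which does not occur. ∎

## References

- Baguley, S., Döring, L. and Kyprianou, A. E. (2020). General path integrals and stable SDEs. arXiv:2012.07406.
- Berestycki, J., Döring, L., Mytnik, L. and Zambotti, L. (2015). Hitting properties and non-uniqueness for SDEs driven by stable processes. *Stochastic Process. Appl.* 125.
- Czarna, I., Pérez, J.-L., Rolski, T. and Yamazaki, K. (2019). Fluctuation theory for level-dependent Lévy risk processes. *Stochastic Process. Appl.* 129.
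- Dawson, D. A. and Li, Z. (2012). Stochastic equations, flows and measure-valued processes. *Ann. Probab.* 40.
- Denisov, D., Korshunov, D. and Wachtel, V. (2016). At the edge of criticality: Markov chains with asymptotically zero drift. arXiv:1612.01592.
- DiPerna, R. J. and Lions, P.-L. (1989). Ordinary differential equations, transport theory and Sobolev spaces. *Invent. Math.* 98.
- Döring, L. and Kyprianou, A. E. (2020). Entrance and exit at infinity for stable jump diffusions. *Ann. Probab.* 48.
- Foucart, C. (2019). Continuous-state branching processes with competition: duality and reflection at infinity. *Electron. J. Probab.* 24.
- Foucart, C., Li, P.-S. and Zhou, X. (2021). Time-changed spectrally positive Lévy processes started from infinity. *Bernoulli* 27.
- Foucart, C. and Rebotier, F. (2026). Continuous-state branching processes with Lévy–Khintchine drift-interaction: Laplace duality and Fellerian extensions. arXiv:2605.06488.
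- Grey, D. R. (1974). Asymptotic behaviour of continuous time, continuous state-space branching processes. *J. Appl. Probab.* 11.
- Hardy, G. H. (1910). *Orders of Infinity.* Cambridge University Press.
- Kolb, M. and Savov, M. (2020). A characterization of the finiteness of perpetual integrals of Lévy processes. *Bernoulli* 26.
- Li, B. and Zhou, X. (2021). On the explosion of a class of continuous-state nonlinear branching processes. *Electron. J. Probab.* 26.
- Li, P.-S. (2019). A continuous-state polynomial branching process. *Stochastic Process. Appl.* 129.
- Li, P.-S., Yang, X. and Zhou, X. (2019). A general continuous-state nonlinear branching process. *Ann. Appl. Probab.* 29. arXiv:1708.01560.
- Ma, S., Yang, X. and Zhou, X. (2021). Boundary behaviors for a class of continuous-state nonlinear branching processes in critical cases. *Electron. Commun. Probab.* 26. arXiv:2011.06389.
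- Menshikov, M. and Petritis, D. (2014). Explosion, implosion, and moments of passage times for continuous-time Markov chains: a semimartingale approach. *Stochastic Process. Appl.* 124.
- Noba, K. (2020). Generalized scale functions of standard processes with no positive jumps. *Electron. Commun. Probab.* 25.
- Noba, K. and Yamato, K. (2023). Analytic property of generalized scale functions for standard processes with no negative jumps and its application to quasi-stationary distributions. arXiv:2308.09935.
- Rebotier, F. (2025). On the coming down from infinity of continuous-state branching processes with drift-interaction. arXiv:2510.05958.
- Wang, L.-D., Zhang, Y.-H. and Zhao, Z.-Y. (2026). Recurrence and uniqueness criteria for Markov processes from moments of integral-type functionals. arXiv:2611.07821.
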